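\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Cont}{{\mathcal C}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Image-preserving approximation of definable maps]{A short proof of image-preserving differentiable approximation for definable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carbone deduced from Paw\l{}ucki's triangulation theorem that a continuous definable map on a compact definable set is a uniform limit of definable $\Cont^p$ maps with the same image. We give a one-page proof. We triangulate only the domain and smooth the inverse of the triangulation with a partition of unity. The smoothed map respects every simplex, so it is surjective by Brouwer's fixed point theorem. The same argument covers locally definable maps.
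\end{abstract}

\maketitle

\section{Introduction}

A continuous map from a compact subset of $\R^n$ to $\R^m$ is easily made differentiable by a small perturbation: one can use the Weierstrass theorem, or average its values with a partition of unity. If the values must stay in a given set $Y\subset\R^m$, more is needed. For a submanifold $Y$, one projects back onto $Y$ from a tubular neighbourhood. For singular targets such a projection is not available, and Fernando and Ghiloni \cite{fg1,fg2} showed that suitable triangulations can take its place.

We deal with the definable form of this problem. Throughout, \textit{definable} refers to a fixed o-minimal structure on the ordered field $\R$, with parameters (see \cite{vD}). In particular, semialgebraic sets and maps are definable. Let $p\geq1$ be an integer. A definable map on a set $X\subset\R^n$ is \textit{of class $\Cont^p$} if it is the restriction of a definable $\Cont^p$ map on an open definable neighbourhood of $X$ in $\R^n$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the uniform norm.

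Let $f$ be a continuous definable map on a compact definable set $X$. The question of approximating $f$ by definable $\Cont^p$ maps $g$ with $g(X)\subset f(X)$ was settled for $p=1$, in the semialgebraic setting, by Fernando and Ghiloni \cite{fg1}, who used the $\Cont^1$-triangulations of Ohmoto and Shiota \cite{os}. Paw\l{}ucki then constructed strict $\Cont^p$-triangulations for every $p$ and settled the general case \cite[Thm.9.2]{p1}. These results allow the image to shrink. Carbone proved that this can be avoided.

\begin{thm}[{\cite[Thm.1.4]{c1}}]\label{main}
Let $X\subset\R^n$ be a compact definable set and $f:X\to\R^m$ a continuous definable map. For every $\veps>0$ and every integer $p\geq1$ there is a definable map $g:X\to\R^m$ of class $\Cont^p$ with $\|f-g\|<\veps$ and $g(X)=f(X)$.
\end{thm}

The proof in \cite{c1} triangulates both $X$ and $f(X)$. It establishes a surjective simplicial approximation theorem, and then introduces squeezing maps, which restore surjectivity after a small perturbation. The maps are extended to a polyhedral neighbourhood of $X$ by definable retractions and the definable Tietze theorem, and Paw\l{}ucki's theorem is applied twice. The later extension to locally definable maps \cite{c2} uses Theorem \ref{main} as an ingredient.

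Our aim is to prove Theorem \ref{main} without these constructions. As in \cite{c1}, we rely on Paw\l{}ucki's triangulation theorem, but we apply it only once and do not need its refinement form. It provides a triangulation $\varphi:|\pol|\to X$ for which $f\circ\varphi$ is of class $\Cont^p$. This changes the domain of $f$, and $\varphi^{-1}$ cannot be of class $\Cont^p$ unless $f$ already is. The task is therefore to return to $X$ by a differentiable map without losing any point of the image. The following elementary statement does this.

\begin{prop}[Surjective smoothing]\label{key}
Let $\pol$ be a finite simplicial complex of $\R^k$, let $\varphi:|\pol|\to X\subset\R^n$ be a homeomorphism and let $p\geq1$ be an integer. There are an open semialgebraic neighbourhood $\Omega$ of $X$ in $\R^n$ and a semialgebraic $\Cont^p$ map $\theta:\Omega\to\R^k$ such that
$$
\theta(\varphi(\sigma))=\sigma\quad\text{for every }\sigma\in\pol.
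$$
\end{prop}

If $\pol$ is fine enough, then $g:=f\circ\varphi\circ\theta|_X$ proves Theorem \ref{main}. We use no result of \cite{c1}, and none of the approximation theorems quoted above.

Both tools behind Proposition \ref{key} are known. Mapping a space to a polyhedron by a partition of unity goes back to Alexandroff and Kuratowski, and Fernando and Ghiloni \cite{fg1} constructed, by their shrink-widen technique, differentiable maps that send the simplices of a triangulation \textit{into} prescribed simplices. The surjectivity of face-preserving maps (Lemma \ref{faces}) is a classical form of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}. A related homological argument occurs in \cite[Lem.4.5]{c1}. Our contribution is to apply these tools to $\varphi^{-1}$ rather than to $f$. Then surjectivity is never lost, and there is nothing to repair.

\section{Preliminaries}

We fix the notation and state the results that the proof of Theorem \ref{main} takes from the literature.

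\subsection{Finite simplicial complexes}

Simplices are closed. A point $x$ of a simplex with vertices $\nu_0,\ldots,\nu_d$ has unique \textit{barycentric coordinates} $\lambda_i(x)\geq0$, determined by $\sum_i\lambda_i(x)=1$ and $x=\sum_i\lambda_i(x)\nu_i$. A simplicial complex $\pol$ contains all faces of its simplices, and $|\pol|$ denotes their union. We need two standard facts.
\begin{itemize}
\item Iterated barycentric subdivision of a finite complex makes the diameters of all simplices arbitrarily small \cite[Thm.15.4]{mu}.
\item Every continuous map from a simplex to itself has a fixed point (Brouwer's theorem).
\end{itemize}

\subsection{Paw\l{}ucki's triangulation theorem}

The only deep input is the following part of the main theorem of \cite{p1}.

\begin{thm}[{\cite[\S1]{p1}}]\label{paw}
Let $X\subset\R^n$ be a compact definable set, $f:X\to\R^m$ a continuous definable map and $p\geq1$ an integer. There are a finite simplicial complex $\pol$ of $\R^n$ and a definable homeomorphism $\varphi:|\pol|\to X$ such that $f\circ\varphi$ is of class $\Cont^p$.
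\end{thm}

\section{Surjective smoothing of the inverse of a triangulation}

This section proves Proposition \ref{key}. We first recall the classical surjectivity criterion. Its proof below is the usual derivation of statements of this type from Brouwer's theorem (compare \cite{bo}).

\begin{lem}\label{faces}
Let $\sigma$ be a simplex and $u:\sigma\to\sigma$ a continuous map that sends each face of $\sigma$ into itself. Then $u(\sigma)=\sigma$.
\end{lem}

\begin{proof}
Let $\nu_0,\ldots,\nu_d$ be the vertices of $\sigma$ and suppose that $y\in\sigma\setminus u(\sigma)$. For $x\in\sigma$ put
$$
c_i(x):=\max\{\lambda_i(y)-\lambda_i(u(x)),\,0\}.
$$
The coordinates of the distinct points $y$ and $u(x)$ have the same sum, so some $c_i(x)$ is positive. Hence $x\mapsto\sum_ic_i(x)\nu_i/\sum_ic_i(x)$ is a continuous map from $\sigma$ to itself. Let $z$ be a fixed point and let $I:=\{i:\lambda_i(z)>0\}\neq\varnothing$. For $i\in I$ we have $c_i(z)>0$, that is, $\lambda_i(u(z))<\lambda_i(y)$. The face spanned by $\{\nu_i:i\in I\}$ contains $z$, so it contains $u(z)$. This gives the contradiction
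\[
1=\sum_{i\in I}\lambda_i(u(z))<\sum_{i\in I}\lambda_i(y)\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The sets $\varphi(\sigma)$, $\sigma\in\pol$, are compact and finite in number. So each $a\in X$ is the centre of an open ball $B\subset\R^n$ that misses all those not containing $a$:
\begin{equation}\label{ball}
B\cap\varphi(\sigma)\neq\varnothing\ \Longrightarrow\ \varphi^{-1}(a)\in\sigma\qquad(\sigma\in\pol).
\end{equation}
Cover the compact set $X$ by finitely many such balls $B_j$, with centres $a_j$ and radii $r_j$, and let $\Omega$ be their union. The function
$$
\mu_j(x):=\big(\max\{r_j^2-|x-a_j|^2,\,0\}\big)^{p+1}
$$
is semialgebraic and $\Cont^p$ on $\R^n$. It is positive on $B_j$ and zero elsewhere. Therefore
\begin{equation}\label{theta}
\theta(x):=\frac{\sum_j\mu_j(x)\,\varphi^{-1}(a_j)}{\sum_j\mu_j(x)}
\end{equation}
defines a semialgebraic $\Cont^p$ map $\theta:\Omega\to\R^k$.

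Let $\sigma\in\pol$ and $x\in\varphi(\sigma)$. If $\mu_j(x)>0$, then $B_j$ meets $\varphi(\sigma)$, and $\varphi^{-1}(a_j)\in\sigma$ by \eqref{ball}. Thus $\theta(x)$ is a convex combination of points of $\sigma$, so it lies in $\sigma$. We have shown that $\theta\circ\varphi$ sends every simplex of $\pol$ into itself. The faces of $\sigma$ belong to $\pol$, so Lemma \ref{faces} applies to $\theta\circ\varphi|_\sigma$ and yields $\theta(\varphi(\sigma))=\sigma$.
\end{proof}

\section{Differentiable approximation of definable maps}

We now combine Theorem \ref{paw} with Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\pol$ and $\varphi$ as in Theorem \ref{paw}, and let $F:U\to\R^m$ be a definable $\Cont^p$ extension of $f\circ\varphi$ to an open definable neighbourhood $U$ of $|\pol|$. As $F$ is uniformly continuous on $|\pol|$, after subdividing $\pol$ we may assume that $\diam F(\sigma)<\veps$ for every $\sigma\in\pol$. Subdivision does not change $|\pol|$, $\varphi$ or $F$.

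Let $\theta$ be the map given by Proposition \ref{key}. The set $\theta^{-1}(U)$ is open and definable, and it contains $X$ because $\theta(X)=|\pol|$. On this set $F\circ\theta$ is definable and $\Cont^p$. Hence $g:=F\circ\theta|_X$ is a definable map of class $\Cont^p$, and
\begin{equation}\label{pieces}
g(\varphi(\sigma))=F(\sigma)=f(\varphi(\sigma))\quad\text{for every }\sigma\in\pol.
\end{equation}
The sets $\varphi(\sigma)$ cover $X$, so \eqref{pieces} gives $g(X)=f(X)$. It also shows that for $x\in\varphi(\sigma)$ both $f(x)$ and $g(x)$ lie in $F(\sigma)$. Therefore $\|f-g\|\leq\max_{\sigma\in\pol}\diam F(\sigma)<\veps$.
\end{proof}

\begin{remark}
Given closed definable sets $E_1,\ldots,E_s\subset X$, one can also require $g(E_i)=f(E_i)$ for all $i$. Indeed, by \cite[\S1]{p1}, the triangulation in Theorem \ref{paw} can be chosen so that each $\varphi^{-1}(E_i)$ is a union of open simplices. Being closed, it is then a union of simplices. This remains true after subdivision, and \eqref{pieces} applies.
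\end{remark}

\section{The locally definable case}

The proof of Theorem \ref{main} is complete. We add that the same argument gives the main result of \cite{c2}, and that the hypothesis made there, that $f(X)$ is locally compact and locally definable, can be dropped.

A locally compact set $X\subset\R^n$ is \textit{locally definable} if each of its points has an open neighbourhood in $\R^n$ whose intersection with $X$ is definable. A continuous map on $X$ is \textit{locally definable} if its graph is. Such a map is \textit{of class $\Cont^p$} if it has a locally definable $\Cont^p$ extension to an open neighbourhood of $X$. In place of Theorem \ref{paw} we use \cite[Thm.1.1]{p2}, in the form quoted in \cite[\S3]{c2}: \textit{for every locally compact locally definable set $Z\subset\R^k$ there are a locally finite simplicial complex $\pol$ of $\R^k$ and a locally definable homeomorphism $|\pol|\to Z$ of class $\Cont^p$.}

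\begin{thm}[{cf.\ \cite[Thm.1.2]{c2}}]
Let $X\subset\R^n$ be locally compact and locally definable, $f:X\to\R^m$ a continuous locally definable map, $\veps:X\to(0,+\infty)$ a continuous function and $p\geq1$ an integer. There is a locally definable map $g:X\to\R^m$ of class $\Cont^p$ with $g(X)=f(X)$ and $|f(x)-g(x)|<\veps(x)$ for all $x\in X$.
\end{thm}

\begin{proof}
Apply the quoted theorem to the graph of $f$, and write the resulting homeomorphism as $(\varphi,F)$. Then $\varphi:|\pol|\to X$ is a homeomorphism and $F=f\circ\varphi$ is locally definable of class $\Cont^p$. By continuity, $|\pol|$ is covered by open sets $V$ such that $|F(y)-F(z)|<\veps(\varphi(y))$ for all $y,z\in V$. By \cite[Thm.16.4]{mu}, after a locally finite subdivision each simplex of $\pol$ lies in one of these sets.

The family $\{\varphi(\sigma)\}$ is locally finite in $X$, so all sufficiently small balls centred at a given $a\in X$ satisfy \eqref{ball}. Choose an open set $W\subset\R^n$ in which $X$ is closed. Write $W=\bigcup_iC_i$, where the $C_i$ are compact, $C_i\subset\Int C_{i+1}$ and $C_i=\varnothing$ for $i\leq0$. Cover each compact set $X\cap(C_i\setminus\Int C_{i-1})$ by finitely many balls that are centred on it, satisfy \eqref{ball} and lie in $W\setminus C_{i-2}$. Together these balls cover $X$ and are locally finite in $W$. So \eqref{theta} defines a locally semialgebraic $\Cont^p$ map $\theta$ on their union.

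The last paragraph of the proof of Proposition \ref{key} applies unchanged and gives $\theta(\varphi(\sigma))=\sigma$ for all $\sigma\in\pol$. Hence $g:=F\circ\theta|_X$ is locally definable of class $\Cont^p$ and satisfies \eqref{pieces}, so $g(X)=f(X)$. Finally, for $x\in X$ the points $y:=\varphi^{-1}(x)$ and $z:=\theta(x)$ lie in a common simplex, whence $|f(x)-g(x)|=|F(y)-F(z)|<\veps(x)$.
\end{proof}

\end{document}
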